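\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qb}{\overline{Q^{0}}}
\newcommand{\Swiech}{\'Swi\k{e}ch}

\title{\bf A Short Proof of the Stochastic Representation Formula\\ for Nonlocal Bellman Equations in Bounded Domains}
\author{Claude}
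\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong, Mou and \Swiech{} showed that the viscosity solution of the parabolic Dirichlet problem for a degenerate nonlocal Bellman equation is the value function of an exit time control problem and obeys the dynamic programming principle. We give a short proof of their theorem. It is based on a single discrete-time recursion, and it uses no comparison theorem, regularity theory, barrier or measurable selection theorem. The proof works on every bounded open set and every reference probability space, with no nondegeneracy along the boundary.
\end{abstract}

\section{Introduction}

The value function of a stochastic optimal control problem is expected to solve a Hamilton-Jacobi-Bellman (HJB) equation, in the viscosity sense if the noise degenerates. For diffusions this goes back to Lions~\cite{Lions}; see~\cite{FS,Krylov80} for background. The usual proof establishes the dynamic programming principle, for example by measurable selection~\cite{ET}, deduces that the value function is a viscosity solution, and ends with a comparison theorem. One can also obtain dynamic programming as a consequence of the PDE theory, as in~\cite{Swiech} and in the stochastic Perron method of Bayraktar and S\^irbu~\cite{BS}. Rokhlin~\cite{Rokhlin} adapted the latter method to exit time problems for diffusions, taking a strong comparison theorem as a hypothesis.

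For processes with jumps the HJB equation is nonlocal. Representation formulas can be found in~\cite{KS,Pham}, and the standard comparison theorems rest on nonlocal versions of the Jensen-Ishii lemma~\cite{BI,JK}. The Dirichlet problem in a bounded domain, with a degenerate diffusion and a general L\'evy measure, was treated by Gong, Mou and \Swiech~\cite{GMS}. They approximate the control set, the coefficients, the boundary data and the domain, and add a small Laplacian, so that a $C^{1+\alpha/2,2+\alpha}$ regularity theorem applies. The approximations are then removed by means of comparison theorems and boundary barriers. Their proof requires a prox-regular domain, a diffusion that is nondegenerate in the normal directions, and a probability space carrying an extra Brownian motion.

In this article we prove the theorem of~\cite{GMS} without these tools and without these three requirements. Given a supersolution $w$, we solve by backward recursion a discrete-time problem in which the controller may evaluate the coefficients at any nearby point. A mollification of its value is a smooth strict subsolution away from the boundary, so it lies below $w$ by the very definition of a supersolution. A nearly optimal chain for the discrete problem then supplies a control whose cost is at most $w$, up to a small error. Applied to $-w$ and to one control value at a time, the same statement handles subsolutions. Apart from the solvability of Lipschitz SDEs, we use only It\^o's formula, elementary martingale theory and Gronwall's inequality. As in the theorem of~\cite{GMS}, the solution is taken as given; we do not reprove its existence. Its uniqueness is a consequence of our argument.

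Several ingredients are borrowed. Shaking the coefficients and then mollifying is due to Krylov~\cite{Krylov99,Krylov00}. It was applied to monotone schemes in~\cite{BJ}, to jump diffusions in~\cite{BJK}, and to dynamic programming without measurable selection in~\cite{BN}. Comparing a viscosity solution directly with smooth functions produced by the control problem, and treating subsolutions through constant controls, are ideas from~\cite{Lions}; see also~\cite{CGKPR}. Qiu~\cite{Qiu} recently used shaken value functions in such a comparison, for equations with random coefficients in the whole space and Brownian noise. Steering the state by an auxiliary process is the control with a guide of Krasovskii and Subbotin~\cite{KrS}; stochastic versions appear in~\cite{Averboukh}. Our contribution is to combine these ideas so that one recursion gives both inequalities, and to deal with the boundary by a layer in which stopping is optional, followed by restarts at stopping times.

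Section~\ref{sec:prelim} fixes the setting and records three standard estimates. Section~\ref{sec:DP} introduces the discrete problem, treats supersolutions and then subsolutions, and ends with the main result, Theorem~\ref{thm:main}. Section~\ref{sec:smooth} contains the one step that uses the viscosity inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and Assumptions}

Let $T>0$, let $O\subset\R^d$ be bounded and open, let $\cU$ be a Polish space with a fixed metric, and let $\nu$ be a L\'evy measure on $\R^{m_2}_0:=\R^{m_2}\setminus\{0\}$. We write
\[
Q:=[0,T)\times O,\qquad Q^0:=[0,T)\times\R^d,\qquad \partial_{\rm np}Q:=\Qb\setminus Q .
\]
A \emph{generalized reference probability space} $\mu=(\Omega,\sF,\sF_s,\PP,\mathcal W,\mathcal L)$ on $[t,T]$ consists of a filtered probability space satisfying the usual conditions, an $m_1$-dimensional $\sF_s$-Brownian motion $\mathcal W$, and an $m_2$-dimensional $\sF_s$-L\'evy process $\mathcal L$ with L\'evy measure $\nu$ and no Gaussian part. The compensated jump measure of $\mathcal L$ is $\widetilde N$, and $\cA_\mu$ is the set of predictable $\cU$-valued processes. Stopping times take values in $[t,T]$. For $U\in\cA_\mu$, the state equation is
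\begin{align}\label{eq:SDE}
X(s)=x&+\int_t^s b(r,X(r),U(r))\,dr+\int_t^s\sigma(r,X(r),U(r))\,d\mathcal W(r)\nonumber\\
&+\int_t^s\!\int_{\R^{m_2}_0}\gamma(r,X(r-),U(r),z)\,\widetilde N(dr,dz).
\end{align}

\begin{assumption}\label{ass}
The following conditions are in force everywhere below.
\begin{itemize}
\item[(i)] The function $\gamma$ is Borel. The map $\Sigma:=(b,\sigma,\gamma)$ from $\Qb\times\cU$ to the Hilbert space $H:=\R^d\times\R^{d\times m_1}\times L^2(\nu;\R^d)$ is bounded, uniformly continuous, and Lipschitz in the space variable uniformly in the other variables.
\item[(ii)] The running cost $\Gamma:\Qb\times\cU\to\R$ is bounded and uniformly continuous, and $\Psi\in C_b(\Qb)$.
\end{itemize}
\end{assumption}

These conditions follow from Assumptions 2.1 and 2.3 of~\cite{GMS}. By the usual Picard iteration (see \cite[Section 6.2]{Applebaum}), \eqref{eq:SDE} has a unique strong c\`adl\`ag solution. Put
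\[
Z^U(s):=(s,X(s)),\qquad \tau^U:=\inf\{s\ge t:\ Z^U(s)\notin Q\},
\]
so that $Z^U(\tau^U)\in\partial_{\rm np}Q$. The cost and the value functions are
\[
J_\mu(t,x;U):=\E\Big(\int_t^{\tau^U}\Gamma(Z^U(s),U(s))\,ds+\Psi(Z^U(\tau^U))\Big),\qquad
V_\mu:=\inf_{U\in\cA_\mu}J_\mu,\qquad V:=\inf_\mu V_\mu .
\]

Letters $p,q,e$ denote points of space-time $\R^{1+d}$. Functions given on $\Qb$ are extended to $\R^{1+d}$ by replacing the time $s$ with $(s\vee0)\wedge T$. Let $\Lambda:=\R^{1+d}\times\cU$, with the sum metric $d_\Lambda$. The operator with coefficients frozen at $a\in\Lambda$ is
\begin{align*}
\sB^a\varphi(p):={}&\partial_t\varphi(p)+b(a)\cdot D_x\varphi(p)+\tfrac12{\rm tr}\big(\sigma(a)\sigma(a)^TD_x^2\varphi(p)\big)\\
&+\int_{\R^{m_2}_0}\big(\varphi(p+(0,\gamma(a,z)))-\varphi(p)-D_x\varphi(p)\cdot\gamma(a,z)\big)\,\nu(dz).
\end{align*}
With $\sA^u\varphi(p):=\sB^{(p,u)}\varphi(p)$, the HJB equation reads
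\begin{equation}\label{eq:HJB}
\inf_{u\in\cU}\big(\sA^uW(p)+\Gamma(p,u)\big)=0\quad\text{in }Q .
\end{equation}

\begin{definition}
A function $w\in C_b(\Qb)$ is a viscosity supersolution (subsolution) of \eqref{eq:HJB} if
\[
\inf_{u\in\cU}\big(\sA^u\varphi(p)+\Gamma(p,u)\big)\le0\quad(\text{respectively, }\ge0)
\]
whenever $\varphi$ is smooth and bounded together with all its derivatives, and $w-\varphi$ attains its minimum (respectively, maximum) over $Q^0$ at $p\in Q$. It is a viscosity solution if it is both.
\end{definition}

These test functions are among those of \cite[Definition 2.7]{GMS}, so the solution considered there is a solution in the present sense.

\subsection{Preliminary Estimates}

Until Theorem~\ref{thm:main}, we fix $(t,x)\in Q$ and $\mu$. For a predictable $\Lambda$-valued process $\beta$, let
\[
I^\beta(s):=\Big(s-t,\ \int_t^s b(\beta(r))\,dr+\int_t^s\sigma(\beta(r))\,d\mathcal W(r)+\int_t^s\!\int_{\R^{m_2}_0}\gamma(\beta(r),z)\,\widetilde N(dr,dz)\Big).
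\]
Thus $Z^U=(t,x)+I^{\beta^U}$ with $\beta^U(s):=(Z^U(s-),U(s))$. For constant $a\in\Lambda$, the process $I^a$ is an $\sF_s$-L\'evy process with generator $\sB^a$. In particular, for a stopping time $\theta$,
\begin{equation}\label{eq:Markov}
\text{on }\{\theta+h\le T\},\text{ the law of }I^a(\theta+h)-I^a(\theta)\text{ given }\sF_\theta\text{ is that of }I^a(t+h).
\end{equation}
Indeed, It\^o's formula shows that $e^{i\lambda\cdot I^a(s)-c(s-t)}$ is a bounded martingale for a constant $c=c(a,\lambda)$, and optional sampling applies.

\begin{lemma}\label{lem:moment}
There is $K=K(T,\sup|\Sigma|_H)$ such that, for all $\beta$ and all stopping times $\theta\le\theta'$,
\[
\E\sup_{\theta\le s\le\theta'}|I^\beta(s)-I^\beta(\theta)|^2\le K\,\E(\theta'-\theta).
\]
\end{lemma}
\begin{proof}
Use the Cauchy-Schwarz inequality for the drift, and Doob's inequality and the It\^o isometry for the stochastic integrals.
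\end{proof}

\begin{lemma}\label{lem:stab}
Let $U_n\in\cA_\mu$, let $\zeta_n$ be stopping times, and let $Y_n=(t,x)+I^{\beta_n}$ with $\beta_n$ predictable. If
\begin{equation}\label{eq:close}
\E\int_t^{\zeta_n}d_\Lambda\big(\beta_n(s),(Y_n(s),U_n(s))\big)\wedge1\,ds\to0,
\end{equation}
then
\[
\E\sup_{s\le\zeta_n}|Z^{U_n}(s)-Y_n(s)|^2\to0,\qquad
\E\int_t^{\zeta_n}\big|\Gamma(Z^{U_n}(s),U_n(s))-\Gamma(\beta_n(s))\big|\,ds\to0 .
\]
\end{lemma}
\begin{proof}
The time components of $Z^{U_n}$ and $Y_n$ agree. Let $f_n(s):=\E\sup_{r\le s\wedge\zeta_n}|Z^{U_n}(r)-Y_n(r)|^2$, which is finite. The inequalities just used and the Lipschitz property of $\Sigma$ give, with $K'$ independent of $n$,
\[
f_n(s)\le K'\int_t^sf_n(r)\,dr+K'\,\E\int_t^{\zeta_n}\big|\Sigma(Y_n(r),U_n(r))-\Sigma(\beta_n(r))\big|_H^2\,dr .
\]
The last term tends to $0$ because $\Sigma$ is bounded and uniformly continuous. By Gronwall's inequality, $f_n(T)\to0$. Hence \eqref{eq:close} also holds with $Z^{U_n}$ in place of $Y_n$, which gives the assertion about $\Gamma$.
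\end{proof}

Taking constant sequences, we see that $Z^U=Z^{U'}$ on $[t,\theta]$ whenever $U=U'$ on $[t,\theta]$.

Given $w\in C_b(\Qb)$ and a horizon $S\in(t,T]$, define
\[
G^U(s):=\int_t^s\Gamma(Z^U(r),U(r))\,dr+w(Z^U(s)),\qquad
\rho(p):={\rm dist}\big(p,\ \R^{1+d}\setminus((-1,S)\times O)\big).
\]
The process $G^U$ is bounded and c\`adl\`ag. The function $\rho$ is $1$-Lipschitz with compact support, and $\tau^U\wedge S$ is the first time at which $\rho(Z^U)=0$.

\begin{lemma}\label{lem:exit}
Let $\theta_1\le\theta_2\le\dots\le\tau^U\wedge S$ be stopping times with $\E\rho(Z^U(\theta_j))\to0$. Then $G^U(s\wedge\theta_j)\to G^U(s\wedge\tau^U\wedge S)$ in $L^1$ for every $s\in[t,T]$.
\end{lemma}
\begin{proof}
Let $\theta:=\lim\theta_j$. By Lemma~\ref{lem:moment}, $Z^U(s\wedge\theta_j)\to Z^U(s\wedge\theta)$ in $L^2$. Taking $s=T$ gives $\rho(Z^U(\theta))=0$, so $\theta=\tau^U\wedge S$. Bounded convergence finishes the proof.
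\end{proof}

\section{Representation Formula and Dynamic Programming Principle}\label{sec:DP}

In the next two subsections we fix $S\in(t,T]$ and a nonempty set $\cV\subset\cU$, and $w$ is a viscosity supersolution of \eqref{eq:HJB} with $\cU$ replaced by $\cV$. We will need $\cV=\cU$ and $\cV=\{u\}$.

\subsection{A Discrete Value Function}

Choose a dense sequence $a_i=(q_i,u_i)$ in $\R^{1+d}\times\cV$. Let $\delta\in(0,1)$, $0<\eps\le\delta/2$ and $0<h\le\eps\wedge(T-t)$. Set
\begin{align}
g(p)&:=\min_{|q-p|\le\eps}w(q),\nonumber\\
Rv(p)&:=\inf_{i:\ |q_i-p|<2\eps}\Big\{h\big(\Gamma(a_i)-\eps\big)+\E\,v\big(p+I^{a_i}(t+h)\big)\Big\}.\label{eq:R}
\end{align}
Here $g$ is the cost of stopping, and $Rv$ is the cost of one more Euler step with coefficients frozen at a nearby point. Define $v:\R^{1+d}\to\R$ by
\begin{equation}\label{eq:v}
v:=\begin{cases}
g&\text{where }\rho\le\delta,\\
\min\{g,Rv\}&\text{where }\delta<\rho\le3\delta,\\
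Rv&\text{where }\rho>3\delta .
\end{cases}
\end{equation}
The value of $Rv$ at time $s$ involves only $v$ at time $s+h$, and $v=g$ at times outside $(-1,S)$. So \eqref{eq:v} determines $v$ by backward induction, in at most $1+(T+1)/h$ steps. The function $v$ is Borel, because the infimum in \eqref{eq:R} is countable, and
\begin{equation}\label{eq:vbound}
\|v\|_\infty\le\|w\|_\infty+(T+2)(\|\Gamma\|_\infty+1).
\end{equation}

For each $\eps$, fix a smooth probability density $\chi_\eps$ on $\R^{1+d}$ supported in $\{|e|\le\eps\}$. The following lemma is proved in Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:key}
Given $\delta$ and $\eps$, for all sufficiently small $h$,
\[
\phi(p):=\int v(p+e)\chi_\eps(e)\,de\le w(p)\qquad\text{for all }p\in\Qb .
\]
\end{lemma}

\subsection{Supersolutions}

We say that $U'\in\cA_\mu$ \emph{continues} $(U,\theta)$ if $U'=U$ on $[t,\theta]$ and $U'$ takes values in $\cV$ on $(\theta,T]$. We first reach a neighborhood of the boundary at almost no extra cost.

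\begin{lemma}\label{lem:guide}
Let $U\in\cA_\mu$, let $\theta\le\tau^U\wedge S$ be a stopping time, and let $\delta\in(0,1)$. There are a control $U'$ continuing $(U,\theta)$ and a stopping time $\theta'$, with $\theta\le\theta'\le\tau^{U'}\wedge S$, such that
\begin{equation}\label{eq:round}
\E\,G^{U'}(\theta')\le\E\,G^U(\theta)+\delta,\qquad \E\,\rho(Z^{U'}(\theta'))\le4\delta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the guide.} Take $\eps\le\delta/2$, and $h$ as in Lemma~\ref{lem:key}. By that lemma and Fubini's theorem, there is a deterministic $e$ with $|e|\le\eps$ and
\begin{equation}\label{eq:start}
\E\,v(Z^U(\theta)+e)\le\E\,w(Z^U(\theta)).
\end{equation}
We construct a predictable process $\beta$, and with it $Y:=(t,x)+I^\beta$. On $[t,\theta]$ let $\beta:=\beta^U$, so that $Y=Z^U$ there. Put $s_k:=(\theta+kh)\wedge T$ and $P_k:=Y(s_k)+e$. For $k=0,1,\dots$, proceed as follows.
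\begin{itemize}
\item If $\rho(P_k)\le3\delta$ and $v(P_k)=g(P_k)$, stop. Set $\zeta:=s_k$, and $\beta:=a_1$ on $(\zeta,T]$.
\item Otherwise \eqref{eq:v} gives $\rho(P_k)>\delta$ and $v(P_k)=Rv(P_k)$. On $(s_k,s_{k+1}]$, let $\beta$ be the first $a_i$ with $|q_i-P_k|<2\eps$ that attains the infimum in \eqref{eq:R} at $P_k$ up to $\eps h$.
\end{itemize}
In the second case $s_k+h\le S$, since $\rho(P_k)>\delta\ge\eps+h$. So the procedure ends at a stopping time $\zeta\le S$. By \eqref{eq:Markov}, on $\{s_k<\zeta\}$,
\[
h\,\Gamma(\beta(s_{k+1}))+\E\big(v(P_{k+1})\,\big|\,\sF_{s_k}\big)\le v(P_k)+2\eps h .
\]
We integrate over $\{s_k<\zeta\}$, sum over $k$, and use \eqref{eq:start} and the stopping rule. This gives
\begin{equation}\label{eq:guidecost}
\E\Big(\int_t^\zeta\Gamma(\beta(s))\,ds+g(Y(\zeta)+e)\Big)\le\E\,G^U(\theta)+2\eps T,\qquad \rho(Y(\zeta)+e)\le3\delta .
\end{equation}

\emph{Step 2: the state follows the guide.} Let $U'$ be the $\cU$-component of $\beta$. It continues $(U,\theta)$. Write $Z':=Z^{U'}$, and let $\eps\to0$ along a sequence, with $\delta$ fixed. The distance $d_\Lambda(\beta(s),(Y(s),U'(s)))$ vanishes for a.e.\ $s\le\theta$, and it is at most $3\eps+|Y(s)-Y(s_k)|$ if $s_k<s\le s_{k+1}\wedge\zeta$. By Lemma~\ref{lem:moment},
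\[
\sum_k\E\int_{s_k\wedge\zeta}^{s_{k+1}\wedge\zeta}|Y(s)-Y(s_k)|^2\,ds\le hK\,\E(\zeta-\theta)\le\eps KT .
\]
Hence Lemma~\ref{lem:stab} applies:
\begin{equation}\label{eq:track}
\E\sup_{s\le\zeta}|Z'(s)-Y(s)|^2\to0,\qquad \E\int_t^\zeta\big|\Gamma(Z'(s),U'(s))-\Gamma(\beta(s))\big|\,ds\to0 .
\end{equation}

\emph{Step 3: the guide stops in time.} Let $\theta':=\zeta\wedge\tau^{U'}$. Since $Z'=Z^U$ on $[t,\theta]$, we have $\theta'\ge\theta$. Let $\zeta'$ be the first $s_k$ with $s_k\ge\theta'$. It is a stopping time, and $\theta'\le\zeta'\le\zeta\wedge(\theta'+h)$. By Lemma~\ref{lem:moment} and \eqref{eq:track},
\[
Y(\zeta')+e-Z'(\theta')\to0\quad\text{in }L^2 .
\]
On $\{\zeta'<\zeta\}$ we have $\theta'=\tau^{U'}$, so $\rho(Z'(\theta'))=0$. On the same event the guide did not stop at $\zeta'$, so $\rho(Y(\zeta')+e)>\delta$. Therefore $\PP(\zeta'<\zeta)\to0$, and
\[
\zeta-\theta'\to0,\qquad Y(\zeta)+e-Z'(\theta')\to0\qquad\text{in probability}.
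\]
The variables $Z'(\theta')$ are bounded in $L^2$, and $w$ is uniformly continuous on bounded sets. Thus also $g(Y(\zeta)+e)-w(Z'(\theta'))\to0$ in probability. By \eqref{eq:guidecost}, \eqref{eq:track} and bounded convergence,
\[
\limsup\E\,G^{U'}(\theta')\le\E\,G^U(\theta),\qquad \limsup\E\,\rho(Z'(\theta'))\le3\delta .
\]
So \eqref{eq:round} holds once $\eps$ is small enough.
\end{proof}

Repeating this step takes us all the way to the boundary.

\begin{theorem}\label{thm:super}
Let $U\in\cA_\mu$, let $\theta\le\tau^U\wedge S$ be a stopping time, and let $\eta\in(0,1)$. There is a control $U^*$ continuing $(U,\theta)$ such that
\[
\E\,G^{U^*}(\tau^{U^*}\wedge S)\le\E\,G^U(\theta)+\eta .
\]
\end{theorem}
\begin{proof}
Start from $(U_0,\theta_0):=(U,\theta)$, and obtain $(U_j,\theta_j)$ from $(U_{j-1},\theta_{j-1})$ by Lemma~\ref{lem:guide} with $\delta=2^{-j}\eta$. Let $U^*:=U_j$ on $[t,\theta_j]$ for each $j$, and let $U^*$ be a fixed element of $\cV$ outside the union of these intervals. Then $U^*$ is predictable and continues $(U,\theta)$, and $Z^{U^*}=Z^{U_j}$ on $[t,\theta_j]$. Consequently, for $j\ge1$,
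\[
\theta_j\le\tau^{U^*}\wedge S,\qquad \E\,G^{U^*}(\theta_j)\le\E\,G^U(\theta)+\eta,\qquad \E\,\rho(Z^{U^*}(\theta_j))\le2^{2-j}\eta .
\]
Now apply Lemma~\ref{lem:exit} with $s=T$.
\end{proof}

\subsection{Subsolutions and Solutions}

\begin{theorem}\label{thm:sub}
Let $w$ be a viscosity subsolution of \eqref{eq:HJB}. Then $G^U(\cdot\wedge\tau^U)$ is a submartingale for every $U\in\cA_\mu$.
\end{theorem}
\begin{proof}
\emph{Step controls.} Suppose that there is a partition $t=t_0<\dots<t_m=T$ such that, on each $(t_k,t_{k+1}]$, $U$ equals an $\sF_{t_k}$-measurable variable with finitely many values. It suffices to show that
\begin{equation}\label{eq:submart}
\E\Big(\mathbf 1_B\big(G^U(S\wedge\tau^U)-G^U(r\wedge\tau^U)\big)\Big)\ge0
\end{equation}
when $t_k\le r<S\le t_{k+1}$, $B\in\sF_r$, and $U$ equals a constant $u$ on $(r,S]\times B$.

By the definition of a subsolution, $-w$ is a supersolution of the equation with control set $\cV=\{u\}$ and running cost $-\Gamma$. For these data the process $G^U$ changes sign. Apply Theorem~\ref{thm:super} to them, with $\theta:=(r\mathbf 1_B+S\mathbf 1_{B^c})\wedge\tau^U$. The only control continuing $(U,\theta)$ agrees with $U$ on $[t,\tau^U\wedge S]$. Hence $-\E\,G^U(\tau^U\wedge S)\le-\E\,G^U(\theta)+\eta$ for every $\eta\in(0,1)$, which is \eqref{eq:submart}.

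\emph{General controls.} Since $\cU$ is separable, $U$ is a pointwise limit of predictable processes with finitely many values. Each predictable set can be approximated in $ds\otimes\PP$-measure by finite unions of sets $(r,s]\times B$ with $B\in\sF_r$. So there are step controls $U_n\to U$ in $ds\otimes\PP$-measure. Lemma~\ref{lem:stab}, with $\beta_n=\beta^U$ and $\zeta_n=T$, shows that
\[
\sup_{s}|Z^{U_n}(s)-Z^U(s)|\to0,\qquad \sup_s|G^{U_n}(s)-G^U(s)|\to0\qquad\text{in probability}.
\]
Define $\rho$ with $S=T$, and let $\theta_j:=\inf\{s\ge t:\rho(Z^U(s))<1/j\}\le\tau^U$. If the first supremum is less than $1/j$, then $\tau^{U_n}\ge\theta_j$. Thus, as $n\to\infty$, the uniformly bounded submartingales $G^{U_n}(\cdot\wedge\tau^{U_n}\wedge\theta_j)$ converge in $L^1$, at each time, to $G^U(\cdot\wedge\theta_j)$. The latter is therefore a submartingale. By right continuity $\rho(Z^U(\theta_j))\le1/j$, so Lemma~\ref{lem:exit} allows us to let $j\to\infty$.
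\end{proof}

The main result now follows in two lines.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $W\in C_b(\Qb)$ be a viscosity solution of \eqref{eq:HJB} with $W=\Psi$ on $\partial_{\rm np}Q$. Let $(t,x)\in\overline Q$, and let $\mu$ be any generalized reference probability space on $[t,T]$. Then
\begin{equation}\label{eq:rep}
W(t,x)=V_\mu(t,x)=V(t,x).
\end{equation}
Moreover, for any choice of stopping times $\theta_U$, $U\in\cA_\mu$,
\begin{equation}\label{eq:DPP}
W(t,x)=\inf_{U\in\cA_\mu}\E\Big(\int_t^{\theta_U\wedge\tau^U}\Gamma(s,X(s),U(s))\,ds+W\big(\theta_U\wedge\tau^U,X(\theta_U\wedge\tau^U)\big)\Big).
\end{equation}
Formula \eqref{eq:DPP} remains true if the infimum is also taken over all $\mu$.
\end{theorem}
\begin{proof}
If $(t,x)\notin Q$, then $\tau^U=t$ and the claims are trivial. Otherwise take $w=W$. By Theorem~\ref{thm:sub} and optional sampling, every $U\in\cA_\mu$ satisfies
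\[
W(t,x)=G^U(t)\le\E\,G^U(\theta_U\wedge\tau^U)\le\E\,G^U(\tau^U)=J_\mu(t,x;U).
\]
Theorem~\ref{thm:super}, with $\cV=\cU$, $S=T$ and $\theta=t$, gives $\inf_UJ_\mu(t,x;U)\le W(t,x)$. This proves \eqref{eq:DPP} and $W=V_\mu$. The remaining claims follow because $\mu$ is arbitrary.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem 3.17, Remark 3.18 and Corollary 3.19 of~\cite{GMS}. Their Assumptions 2.4 and 2.6, on the domain and on the diffusion along its boundary, have not been used. Those assumptions remain relevant as sufficient conditions for the existence of $W$, which is obtained in~\cite{GMS} from barriers and Perron's method~\cite{Mou}.
\end{remark}

\begin{corollary}
Let $w_1,w_2\in C_b(\Qb)$ be a viscosity subsolution and a viscosity supersolution of \eqref{eq:HJB}, with $w_1\le w_2$ on $\partial_{\rm np}Q$. Then $w_1\le w_2$ on $\Qb$. In particular, $W$ is unique.
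\end{corollary}
\begin{proof}
Take $\Psi=w_1$. For $(t,x)\in Q$, Theorems~\ref{thm:sub} and~\ref{thm:super} give $w_1(t,x)\le V_\mu(t,x)\le w_2(t,x)$.
\end{proof}

\section{Construction of a Smooth Subsolution}\label{sec:smooth}

It remains to prove Lemma~\ref{lem:key}. The point of the middle case in \eqref{eq:v} is that the inequalities $v\le g$ and $v\le Rv$ hold on overlapping regions. At every point, one of them survives mollification.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By \eqref{eq:vbound}, $\phi$ is smooth, and each of its derivatives is bounded independently of $h$.

Suppose first that $\rho(p)\le2\delta$. For $|e|\le\eps$ we have $\rho(p+e)\le3\delta$, so $v(p+e)\le g(p+e)\le w(p)$. Hence
\begin{equation}\label{eq:outer}
\phi\le w\quad\text{on }\{\rho\le2\delta\}.
\end{equation}

Suppose next that $\rho(p)>2\delta$, and let $a=a_i$ with $|q_i-p|<\eps$. For $|e|\le\eps$ we have $\rho(p+e)>\delta$ and $|q_i-(p+e)|<2\eps$. Therefore
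\[
v(p+e)\le Rv(p+e)\le h(\Gamma(a)-\eps)+\E\,v\big(p+e+I^a(t+h)\big).
\]
The same $a$ serves for all $e$. We can thus integrate against $\chi_\eps$ and apply It\^o's formula, to get
\[
h(\eps-\Gamma(a))\le\E\,\phi\big(p+I^a(t+h)\big)-\phi(p)=\E\int_t^{t+h}\sB^a\phi\big(p+I^a(r)\big)\,dr .
\]
By Taylor's formula and the bounds on $\Sigma$ and on the derivatives of $\phi$ up to order three, $\sB^a\phi$ is Lipschitz on $\R^{1+d}$, with a constant $K_\eps$ independent of $a$ and $h$. Lemma~\ref{lem:moment} gives $\E|I^a(r)|\le\sqrt{Kh}$ for $r\le t+h$. Hence
\[
\sB^a\phi(p)+\Gamma(a)\ge\eps-K_\eps\sqrt{Kh}\ge\eps/2
\]
if $h$ is small enough, uniformly in $p$ and $a$. The left side is continuous in $a$. For the nonlocal term this follows from the continuity of $\gamma$ in $L^2(\nu)$, because the integrands at jumps $y$ and $y'$ differ by at most $\|D_x^2\phi\|_\infty(|y|+|y'|)|y-y'|$. Letting $a_i\to(p,u)$ with $u\in\cV$, we obtain
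\begin{equation}\label{eq:inner}
\inf_{u\in\cV}\big(\sA^u\phi(p)+\Gamma(p,u)\big)\ge\eps/2\quad\text{on }\{\rho>2\delta\}.
\end{equation}

Assume that $w-\phi$ is negative somewhere in $\Qb$. The set $\{\rho\ge2\delta\}$ is compact, so by \eqref{eq:outer} the function $w-\phi$ attains its minimum over $\Qb$ at a point $p$ with $\rho(p)>2\delta$. Such a point lies in $Q$. Since $w$ is a supersolution with control set $\cV$, the left side of \eqref{eq:inner} is nonpositive at $p$. This is a contradiction.
\end{proof}

\end{document}
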